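\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{\textbf{Nonadaptive tomography of\\ fermionic Gaussian states}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithms and for every rank, how many copies of a
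fermionic Gaussian state are needed to learn it by nonadaptive single-copy
measurements. For pure states on $m$ modes, Haar-random frames and a
polynomial-time estimator need only $\tilde O(m^2/\eps^2)$ copies, as conjectured
by Rubin. For general states the answer is $\Theta(m^4/\eps^2)$.

\medskip\noindent
\emph{Keywords}: fermionic Gaussian state, quantum tomography, Schur complement,
compact symmetric space.\\
Mathematics Subject Classification 2020: 81P18, 62C20, 15B52
\end{abstract}

\section{Introduction}

Let $\rho$ be an unknown Gaussian state of $m$ fermionic modes. Suppose that $N$
copies of $\rho$ are measured one at a time, and that all the measurements are
chosen before any outcome is seen. From the outcomes we want an estimate
$\hat\rho$ such that
\begin{equation}\label{eq:goal}
\|\hat\rho-\rho\|_1\le\eps\qquad\text{with probability at least }2/3 .
\end{equation}
We call such a procedure a \emph{nonadaptive scheme}. The basic example applies
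a Haar-random Gaussian unitary to each copy and reads the occupation numbers.
This measurement in \emph{Haar frames}, and its discrete variants, underlie
fermionic classical shadows \cite{ZRM,WHLB}.

Polynomial bounds on $N$ for states with a fixed particle number were obtained by
Aaronson and Grewal \cite{AG} and by O'Gorman \cite{OG}. Bittel, Mele, Eisert and
Leone \cite{BMEL} gave polynomial-time nonadaptive schemes with
$N=\tilde O(m^3/\eps^2)$ for pure Gaussian states and $N=\tilde O(m^4/\eps^2)$ for
mixed ones. Here $\tilde O$ hides logarithmic factors. To our knowledge these are
the best earlier bounds for schemes of this kind. They are far above the number
of parameters, which is of order $m^2$. If the copies may be measured jointly,
then $O(m^2/\eps^2)$ copies of a pure state suffice, by a theorem of Walter and
Witteveen \cite{WW}.

Rubin \cite{Rubin} proved that joint measurements are necessary for optimal
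tomography of mixed Gaussian states, and made two conjectures about single-copy
measurements that concern us here. His Conjecture 10.3 says that nonadaptive Haar
frames, followed by an estimator running in time $\mathrm{poly}(m,1/\eps)$, learn
every pure Gaussian state from $\tilde O(m^2/\eps^2)$ copies. General methods for
states of bounded gate complexity \cite{ZLKQHC} reach this number of copies, but
with other measurements and without an efficient estimator. His Conjecture 10.1
says that $\tilde O(m^3/\eps^2)$ single-copy measurements suffice for all mixed
Gaussian states.

We solve the nonadaptive problem for every rank. Let $\cG_r$ be the set of
Gaussian states with at most $r$ mixed modes, that is, of rank at most $2^r$. We
show that the least $N$ for which \eqref{eq:goal} can be achieved on $\cG_r$ is
\begin{equation}\label{eq:rate}
\frac{m^2(r+1)+mr^3}{\eps^2}
\end{equation}
up to powers of $\log m$; see Figure \ref{fig:rates}. The upper bound uses Haar
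frames and a polynomial-time estimator. The lower bound holds for arbitrary
nonadaptive measurements and arbitrary estimators.

The case $r=0$ proves Conjecture 10.3 of \cite{Rubin}. The case $r=m$ shows that
the exponent $4$ in \cite{BMEL} cannot be lowered without adaptivity, so that
Conjecture 10.1 fails for nonadaptive schemes. By contrast, for unstructured
states nonadaptive measurements already attain the optimal single-copy rate in
trace distance \cite{CHLLS}.

The outcome of a Haar frame is a point $J$ of the symmetric space
$\rO(2m)/\rU(m)$, and the usual estimator is linear in $J$. We use Schur
complements of $J$ instead. An exact integration formula shows that one outcome
then imitates a Haar frame on every small set of modes at once, provided that the
other modes are nearly empty. A basis in which they are nearly empty can be found
after the experiment is over.

Section \ref{sec:prelim} fixes notation and collects known facts. The integration
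formula is proved in Section \ref{sec:schur}. Sections \ref{sec:upper} and
\ref{sec:lower} contain the upper and the lower bound, and Section
\ref{sec:concl} is a summary. Throughout, $C$ and $c$ denote positive absolute
constants that may change from line to line.

\begin{figure}\centering
\begin{tabular}{|l|l|l|}\hline
States & Bound of \cite{BMEL} & Optimal nonadaptive rate\\ \hline
pure ($r=0$) & $\tilde O(m^3/\eps^2)$ & $\tilde\Theta(m^2/\eps^2)$\\
$1\le r\le\sqrt m$ & $\tilde O(m^4/\eps^2)$ & $\tilde\Theta(m^2r/\eps^2)$\\
$\sqrt m\le r\le m$ & $\tilde O(m^4/\eps^2)$ & $\tilde\Theta(mr^3/\eps^2)$\\
all ($r=m$) & $\tilde O(m^4/\eps^2)$ & $\Theta(m^4/\eps^2)$\\ \hline
\end{tabular}
\caption{{\bf Numbers of copies for the classes $\cG_r$.} The last column
combines Theorems \ref{thm:upper} and \ref{thm:lower} and Example
\ref{ex:full}.}
\label{fig:rates}
\end{figure}

\section{Gaussian states and Haar frames}\label{sec:prelim}

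For the standard facts in this section, see \cite{Bravyi,BMEL,WHLB}.

\subsection{Majorana operators and covariance matrices}

Let $c_1,\dots,c_m$ be annihilation operators on the Fock space of dimension
$2^m$, with vacuum $|0\rangle$. Put $\cN_j=c_j^*c_j$, and
$\cN_A=\sum_{j\in A}\cN_j$ for $A\subset[m]=\{1,\dots,m\}$. The Majorana operators
of the mode $j$ are
$$
\gamma_{2j-1}=c_j+c_j^*,\qquad \gamma_{2j}=-i(c_j-c_j^*).
$$
Write $\gamma(x)=\sum_ax_a\gamma_a$. Put $Q_{ab}=-i\gamma_a\gamma_b$ for $a\ne b$
and $Q_{aa}=0$, so that $Q_{2j-1,2j}=1-2\cN_j$.

For a state $\rho$ we write $\av X=\Tr(\rho X)$. Its \emph{covariance matrix}
$\Gamma=(\av{Q_{ab}})$ is real and antisymmetric, with operator norm at most $1$.
When a set of modes labels rows or columns, it stands for the corresponding
Majorana indices. For $O\in\rO(2m)$ there is a unitary $U_O$, unique up to a
phase, with $U_O\gamma(x)U_O^*=\gamma(Ox)$. The covariance matrix of
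$U_O\rho U_O^*$ is $O\Gamma O^\T$.

Every real antisymmetric $2m\times2m$ matrix has a normal form
\begin{equation}\label{eq:normal}
O\Big(\bigoplus_{j=1}^m\lambda_j\omega\Big)O^\T,\qquad
\omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
0\le\lambda_1\le\dots\le\lambda_m,\quad O\in\rO(2m).
\end{equation}
If $\Gamma$ has this form with $\lambda_m\le1$, then the \emph{Gaussian state}
with covariance matrix $\Gamma$ is
$$
\rho_\Gamma=U_O\prod_{j=1}^m\frac{1+\lambda_jQ_{2j-1,2j}}2\;U_O^* .
$$
It belongs to $\cG_r$ if $\lambda_j=1$ for all $j>r$. In this case we also write
$\Gamma\in\cG_r$.

\begin{lem}\label{lem:car}
\begin{enumerate}
\item[(i)] For operators $\phi,\chi$ on the Fock space, with the Hilbert--Schmidt
inner product and norm,
$\sum_a|(\phi,\gamma_a\chi)|^2\le2\|\phi\|_\F^2\|\chi\|_\F^2$.
\item[(ii)] In a Gaussian state, $\av{\cN_A^2}\le\av{\cN_A}^2+2\av{\cN_A}$.
\end{enumerate}
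\end{lem}

\begin{proof}
For a complex vector $z$, the operator $X=\gamma(z)$ satisfies
$X^*X+XX^*=2|z|^2$. This gives (i) by duality. In the same way
$\|\sum_iz_ic_i\|\le|z|$ gives $\sum_i|\av{c_ic_j}|^2\le\av{\cN_j}$. Now sum Wick's
formula
$\av{\cN_i\cN_j}=\av{\cN_i}\av{\cN_j}-|\av{c_i^*c_j}|^2+|\av{c_ic_j}|^2$ over
$i\ne j$ in $A$, and use $\cN_j^2=\cN_j$.
\end{proof}

\subsection{The measurement}

The covariance matrices of pure Gaussian states form the symmetric space
$$
\cJ_m=\{J\in\rO(2m)\mid J^\T=-J\}\simeq\rO(2m)/\rU(m).
$$
We write $\rho_J=|J\rangle\langle J|$. The two components of $\cJ_m$ correspond to
even and odd particle numbers, and the vacuum corresponds to
$J^0=\omega\oplus\dots\oplus\omega$. Let $\E$ denote the average over the invariant
probability measure on $\cJ_m$. Then
\begin{equation}\label{eq:moments}
2^m\E[\rho_J]=1,\qquad \E[J_{ab}^2]=\frac1{2m-1}\quad(a\ne b).
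\end{equation}
The second identity is the case of degree two of the Weingarten formula for class
D~III \cite[\S5.1]{Matsumoto}.

To measure in a Haar frame, we draw $O$ from the Haar measure on $\rO(2m)$, apply
$U_O^*$, and observe the set $T$ of occupied modes. We record the covariance
matrix $J$ of $U_O|T\rangle$. If the measured state is $\rho$, then the
expectation of a function of the outcome is
\begin{equation}\label{eq:law}
\E_\rho[\varphi(J)]=2^m\E[\varphi(J)\Tr(\rho\rho_J)].
\end{equation}
In particular, for any $g\in\rO(2m)$ the matrix $g^\T Jg$ is distributed as an
outcome for $U_g^*\rho U_g$. So we may change the basis after measuring.

\subsection{Norms and known inequalities}

We write $\|\cdot\|$, $\|\cdot\|_\F$ and $\|\cdot\|_1$ for the operator, Frobenius
and trace norms. Let $\|X\|_{(r)}$ be the sum of the $r$ largest singular values of
$X$, with $\|X\|_{(0)}=0$. Thus
$\|X\|_{(r)}\le\min\{r\|X\|,\sqrt r\,\|X\|_\F\}$.

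For all Gaussian states, and for all $J,J'\in\cJ_m$,
\begin{equation}\label{eq:trace}
\|\rho_\Gamma-\rho_{\Gamma'}\|_1\le\tfrac12\|\Gamma-\Gamma'\|_1,\qquad
\|\rho_J-\rho_{J'}\|_1\le\|J-J'\|_\F .
\end{equation}
The first inequality is a theorem of \cite{BMEL}. For the second we may take
$J=J^0$, and then
$1-|\langle0|J'\rangle|^2\le\langle J'|\cN_{[m]}|J'\rangle=\frac18\|J^0-J'\|_\F^2$.

Let $\bar Z$ be the mean of $N$ independent copies of a centered real
antisymmetric $2m\times2m$ random matrix $Z$. Suppose that $\|Z\|_\F\le a$,
$\|Z\|\le a'$ and $\|\E[Z^\T Z]\|\le v$. For $0<\delta\le1/2$, with probability at
least $1-\delta$,
\begin{equation}\label{eq:conc}
\|\bar Z\|_\F\le Ca\sqrt{\frac{\log(1/\delta)}N},\qquad
\|\bar Z\|\le C\Big(\sqrt{\frac{v\log(m/\delta)}N}+\frac{a'\log(m/\delta)}N\Big).
\end{equation}
These are the bounded differences inequality \cite{McD} and the matrix Bernstein
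inequality \cite{Tropp}.

\section{Integrals of Schur complements}\label{sec:schur}

\subsection{The maps $\Pi_A$}

Let $A\subset[m]$ have $k\ge2$ elements, and let $B$ be its complement. The
operator $\Omega_B=\prod_{j\in B}(1-\cN_j)$ projects onto the vectors in which $B$
is empty. The polynomial $\Tr(\Omega_B\rho_J)$ does not vanish identically on
either component of $\cJ_m$, so it is nonzero almost everywhere. After
normalization, $\Omega_B|J\rangle$ is a pure Gaussian state of the modes in $A$,
with covariance matrix
\begin{equation}\label{eq:schur}
\Pi_A(J)=J_{AA}-J_{AB}\,(J_{BB}+J^0_{BB})^{-1}J_{BA}\ \in\ \cJ_k
\end{equation}
(see \cite{Bravyi}). Maps of this form between classical groups were studied by
Neretin \cite{Neretin}. The description by $\Omega_B$ gives two symmetries.
\begin{itemize}
\item[(S1)] If $g\in\rO(2k)$ acts on the Majorana indices of $A$, then
$\Pi_A(gJg^\T)=g\Pi_A(J)g^\T$. Hence $\Pi_A$ sends the invariant measure on
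$\cJ_m$ to that on $\cJ_k$.
\item[(S2)] $\Pi_A(J)$ does not change when $|J\rangle$ is replaced by
$e^{i\theta\cN_j}|J\rangle$ with $j\in B$.
\end{itemize}

\subsection{The integration formula}

For $s=0,1,2,\dots$ define
$$
\kappa_k(s)=\frac{k-1}{2^{k-1}}\int_{-1}^1t^s(1+t)^{k-2}\,dt .
$$
These are the moments of a probability measure on $[-1,1]$ under which $1-t$ has
mean $2/k$. Therefore
\begin{equation}\label{eq:lip}
\kappa_k(0)=1,\qquad\kappa_k(s)\le1,\qquad
|\kappa_k(s)-\kappa_k(s')|\le\frac{2|s-s'|}k .
\end{equation}

\begin{thm}\label{thm:formula}
For all Majorana indices $a\ne b$ of $A$,
$$
(2k-1)\,2^m\,\E[\Pi_A(J)_{ab}\,\rho_J]=Q_{ab}\,\kappa_k(\cN_B).
$$
Equivalently, for every state $\rho$,
$$
\E_\rho[(2k-1)\Pi_A(J)_{ab}]=\av{Q_{ab}\,\kappa_k(\cN_B)}.
$$
\end{thm}

The proof is given after the following example.

\begin{example}
We have
$$
\kappa_k(1)=\frac{k-2}k,\qquad\kappa_k(2)=\frac{k^2-3k+4}{k(k+1)}.
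$$
For $A=[m]$ the theorem is the familiar identity $\E_\rho[(2m-1)J]=\Gamma$ of
\cite{ZRM,WHLB}. The entries of $(2m-1)J$ have mean square of order $m$, whereas
those of $(2k-1)\Pi_A(J)$ have mean square of order $k$. The price is the factor
$\kappa_k(\cN_B)$, which is close to $1$ when $B$ holds far fewer than $k$
particles.
\end{example}

\subsection{Proof of Theorem \ref{thm:formula}}

We may assume that $A=[k]$. Write $\Pi=\Pi_A(J)$, and let $L_{ab}$ be the operator
on the left side of the first identity.

We first find the form of $L_{ab}$. Expand it in monomials in the Majorana
operators. By (S1) for diagonal sign matrices, each monomial contains $\gamma_a$
and $\gamma_b$ and no other Majorana operator of $A$. Hence $L_{ab}=Q_{ab}K$ with
$K$ in the algebra generated by the modes of $B$. By (S1) for permutation
matrices, $K$ does not depend on $a,b$. By (S2), $K$ commutes with every $\cN_j$,
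$j\in B$. So
$$
K=\sum_{S\subset B}K(S)P_S,
$$
where $P_S$ is the projection onto the vectors in which the occupied modes of $B$
are exactly those of $S$. We have to show that $K(S)=\kappa_k(|S|)$.

Fix $S$ and consider the real antisymmetric $2k\times2k$ matrix
$$
Y(J)=\big(2^m\langle J|P_SQ_{ab}|J\rangle\big)_{a,b}.
$$
Both $Y$ and $\Pi$ are $\rO(2k)$-equivariant, so $\E[Y\mid\Pi]$ is an equivariant
function of $\Pi$. Its value commutes with the stabilizer $\rU(k)$ of $\Pi$. An
antisymmetric matrix with this property is a multiple of $\Pi$. Hence
$\E[Y\mid\Pi]=y\Pi$ for a constant $y$. By \eqref{eq:moments} on $\cJ_k$,
$$
y=(2k-1)\E[\Pi_{ab}Y_{ab}]=\Tr(L_{ab}P_SQ_{ab})=2^kK(S).
$$
The operator $c_1^*c_2^*$ is a linear combination of the $Q_{ab}$. Consequently,
for every integrable function $w$ on $\cJ_k$,
\begin{equation}\label{eq:test}
2^m\E\big[w(\Pi)\langle J|P_Sc_1^*c_2^*|J\rangle\big]
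=K(S)\cdot2^k\E\big[w(\Pi)\langle\Pi|c_1^*c_2^*|\Pi\rangle\big].
\end{equation}

We now choose a function $w$ for which both sides can be evaluated. For almost
every even $J$ we have
$$
|J\rangle=\langle0|J\rangle\exp\Big(\sum_{i<j}w_{ij}c_i^*c_j^*\Big)|0\rangle,
\qquad w_{ij}(J)=\frac{\langle0|c_jc_i|J\rangle}{\langle0|J\rangle}.
$$
Put $w_{ij}(J)=0$ for odd $J$. Clearly $w_{12}(J)=w_{12}(\Pi)$. To see that
$w_{ij}$ is integrable, apply this remark to the set $\{i,j\}$, which reduces the
question to $m=2$. On the even component of $\cJ_2$ we have
$|w_{12}|^2=(1-J_{12})/(1+J_{12})$, and $J_{12}$ is uniform on $[-1,1]$. So
$\E|w_{12}|<\infty$.

For even $J$ the exponential form gives $c_1|J\rangle=\sum_jw_{1j}c_j^*|J\rangle$.
Let $T\subset[m]$ contain $1$ and $2$, and put $E_T=|T\rangle\langle T|$. If $|T|$
is even, then
$$
\langle J|E_T|J\rangle=\langle J|E_Tc_1^*c_1|J\rangle
=\sum_{j\in T\setminus\{1\}}w_{1j}(J)\,\langle J|E_Tc_1^*c_j^*|J\rangle .
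$$
This also holds for odd $J$, where both sides vanish. Apply $2^m\E$. The left side
gives $1$. The $|T|-1$ terms on the right give equal values, because we may
permute the modes of $T\setminus\{1\}$. Thus
$$
2^m\E\big[w_{12}(J)\langle J|E_Tc_1^*c_2^*|J\rangle\big]=\frac1{|T|-1}.
$$
This average is zero if $|T|$ is odd or if $T\not\supset\{1,2\}$. We sum over all
$T$ with $T\cap B=S$. With $s=|S|$ and $w=w_{12}$, the left side of
\eqref{eq:test} becomes
$$
\sum_{\substack{0\le i\le k-2\\ i+s\ \mathrm{even}}}\binom{k-2}i\frac1{i+s+1}
=\frac12\int_{-1}^1t^s(1+t)^{k-2}\,dt .
$$
The factor multiplying $K(S)$ on the right side of \eqref{eq:test} is the case
$m=k$, $s=0$ of the same computation. Dividing, we get $K(S)=\kappa_k(s)$. \qed

\section{Upper bounds}\label{sec:upper}

In this section $m\ge2$, and $\rho=\rho_\Gamma$ is a Gaussian state.

\subsection{Block statistics}

Fix an integer $\ell\ge2$. If $2\ell\le m$, split $[m]$ into consecutive intervals
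$I_0,I_1,\dots,I_q$ with
$$
\ell\le|I_0|<2\ell,\qquad|I_1|=\dots=|I_q|=\ell .
$$
If $2\ell>m$, put $q=0$ and $I_0=[m]$. Let $\cM=\cN_{[m]\setminus I_0}$, and let
$J^*$ be the matrix $J^0$ with its $(I_0,I_0)$ block replaced by zero.

For $0\le s,t\le q$ put $A_{st}=I_0\cup I_s\cup I_t$. Define the antisymmetric
$2m\times2m$ matrix $F=F(J)$ through its blocks
$$
F_{st}=(2|A_{st}|-1)\,\big(\Pi_{A_{st}}(J)\big)_{I_sI_t}.
$$
If $q=0$, then $F=(2m-1)J$. Otherwise there are at most $m/\ell$ block rows, and
each block has at most $4\ell$ rows and operator norm at most $8\ell$. In both
cases
\begin{equation}\label{eq:bounded}
\|F\|_\F^2\le256m^2\ell,\qquad\|F\|\le8m .
\end{equation}

\begin{lem}\label{lem:bias}
If $\av\cM\le D\le\ell$, then there is $\beta\in\R$ such that
$$
\big\|\E_\rho[F]-\Gamma+\beta J^*\big\|_\F\le CD/\sqrt\ell .
$$
\end{lem}

\begin{proof}
For $q=0$ we have $\E_\rho[F]=\Gamma$, so let $q\ge1$. Put
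$$
f_{st}=1-\kappa_{|A_{st}|}\big(\cN_{[m]\setminus A_{st}}\big).
$$
This operator commutes with the Majorana operators of $A_{st}$, and
$0\le f_{st}\le2\cM/\ell$ by \eqref{eq:lip}. By Theorem \ref{thm:formula}, the
entry $(a,b)$ of $\Gamma-\E_\rho[F]$ in the block $(s,t)$ is $\av{f_{st}Q_{ab}}$.
By Lemma \ref{lem:car}(ii),
\begin{equation}\label{eq:M2}
\av{\cM^2}\av\cM/\ell^2\le D^2(D+2)/\ell^2\le2D^2/\ell .
\end{equation}
By antisymmetry it is enough to treat three groups of entries.

\emph{The block $(0,0)$.} It is $\av{f_{00}}$ times a submatrix of the covariance
matrix of the normalized state proportional to $f_{00}^{1/2}\rho f_{00}^{1/2}$. So
its operator norm is at most $2D/\ell$, and its Frobenius norm is at most
$4D/\sqrt\ell$.

\emph{Entries where $b$ belongs to a mode $j\in I_t$, $t\ge1$, and $a$ to another
mode.} Let $\psi=\rho^{1/2}$. Since $\gamma_b=\zeta c_j+\bar\zeta c_j^*$ with
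$|\zeta|=1$, we have
$$
|\av{f_{st}Q_{ab}}|\le2\,|(f_{st}\psi,\gamma_ac_j\psi)|.
$$
For $s\in\{0,t\}$ we have $f_{st}=f_{tt}$. For the other values of $s$ write
$f_{st}=f'_t+g_{st}$, where
$$
f'_t=1-\kappa_{|I_0|+2\ell}(\cM-\cN_{I_t})
$$
does not depend on $s$. All these operators are diagonal in the occupation basis,
and \eqref{eq:lip} gives $0\le f'_t\le2\cM/\ell$ and $|g_{st}|\le2\cN_{I_s}/\ell$.
Fix $b$ and apply Lemma \ref{lem:car}(i) with $\chi=c_j\psi$. The sum over $a$ of
the squared entries is at most
$$
C\Big(\av{f_{tt}^2}+\av{(f'_t)^2}+\sum_s\av{g_{st}^2}\Big)\av{\cN_j}
\le\frac C{\ell^2}\av{\cM^2}\av{\cN_j}.
$$
By \eqref{eq:M2}, the sum of these bounds over $b$ is at most $CD^2/\ell$.

\emph{The entries $(2j-1,2j)$ with $j\in I_t$, $t\ge1$.} Such an entry equals
$\av{f_{tt}}-2\av{f_{tt}\cN_j}$. Since
$\av{f_{tt}\cN_j}^2\le\av{f_{tt}^2}\av{\cN_j}$, the second terms have square sum at
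most $CD^2/\ell$, again by \eqref{eq:M2}. Put
$\beta=\av{1-\kappa_{|I_0|+\ell}(\cM)}$. Then
$|\av{f_{tt}}-\beta|\le2\av{\cN_{I_t}}/\ell$, and so
$\sum_t\ell\,(\av{f_{tt}}-\beta)^2\le4D^2/\ell$.
\end{proof}

\begin{lem}\label{lem:var}
If $\av\cM\le D$, then $\|\E_\rho[F^\T F]\|\le Cm\ell(1+D)$.
\end{lem}

\begin{proof}
For $q=0$ we have $\|F\|^2\le4m^2\le8m\ell$. Let $q\ge1$, let $x=(x_0,\dots,x_q)$
be a real unit vector, and fix $s$. It suffices to prove
\begin{equation}\label{eq:row}
\E_\rho\Big|\sum_{t\ne0,s}F_{st}x_t\Big|^2\le C\ell^2(1+D),
\end{equation}
since the omitted terms have norm at most $8\ell$ and there are at most $m/\ell$
values of $s$. Expand the square. The diagonal terms add up to at most $64\ell^2$.

For distinct $t,t'\notin\{0,s\}$ let $\varphi(J)$ be the scalar product of
$F_{st}x_t$ and $F_{st'}x_{t'}$. By \eqref{eq:law}, $\E_\rho[\varphi]=\av\Phi$ with
$\Phi=2^m\E[\varphi(J)\rho_J]$. By \eqref{eq:moments},
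$\|\Phi\|\le64\ell^2|x_t||x_{t'}|$.

Apply the parity operator $(-1)^{\cN_{I_t}}$ to $|J\rangle$. This changes the sign
of $F_{st}$ by (S1), and preserves $F_{st'}$ by (S2). So $\Phi$ anticommutes with
the parity of $I_t$, and likewise with that of $I_{t'}$. Let $e_t$ be the
projection onto odd values of $\cN_{I_t}$. Since $\Phi$ reverses both parities,
$$
|\av\Phi|\le2\|\Phi\|\Big(\sqrt{\av{e_te_{t'}}}+\sqrt{\av{e_t}\av{e_{t'}}}\Big).
$$
We have $\sum_{t\ge1}e_t\le\cM$. By the Cauchy--Schwarz inequality, the
off-diagonal terms in \eqref{eq:row} therefore add up to at most
$128\ell^2(\av{\cM^2}^{1/2}+\av\cM)$. Lemma \ref{lem:car}(ii) gives
$\av{\cM^2}^{1/2}\le D+1$.
\end{proof}

Given $N$ independent outcomes, let $\bar F$ be the mean of the matrices $F(J)$.
The \emph{block estimate} is $G=\bar F+uJ^*$, where $u\in\R$ is chosen so that
$G-J^*$ is orthogonal to $J^*$ in the Frobenius inner product. For $q=0$ we put
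$G=\bar F$.

\begin{prop}\label{prop:step}
Suppose that $\av\cM\le D\le\ell$ and $0<\delta\le1/2$. Then $G-\Gamma=R+Z$, where
$\|R\|_\F\le CD/\sqrt\ell$ and, with probability at least $1-\delta$,
\begin{align*}
\|Z\|_\F&\le C\sqrt{\frac{m^2\ell\log(1/\delta)}N},\\
\|Z\|&\le C\Big(\sqrt{\frac{m\ell(1+D)\log(m/\delta)}N}
+\frac{m\log(m/\delta)}N\Big).
\end{align*}
\end{prop}

\begin{proof}
Let $\pi$ be the orthogonal projection onto the matrices orthogonal to $J^*$. It
does not increase the Frobenius norm, and it at most doubles the operator norm.
Put $Z=\pi(\bar F-\E_\rho[F])$. The bounds on $Z$ follow from \eqref{eq:conc},
\eqref{eq:bounded} and Lemma \ref{lem:var}. If $q=0$, then $R=0$. Otherwise
$$
R=\pi(\E_\rho[F]-\Gamma)+(1-\pi)(J^*-\Gamma)
=\pi(\E_\rho[F]-\Gamma+\beta J^*)+\frac{2\av\cM}{q\ell}J^* .
$$
Now use Lemma \ref{lem:bias} and $\|J^*\|_\F^2=2q\ell$.
\end{proof}

\subsection{Rounding}

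Let $G$ be a real antisymmetric matrix with normal form \eqref{eq:normal}. Its
\emph{rounding} $\tilde\Gamma\in\cG_r$ is obtained by replacing $\lambda_j$ with
$\min\{\lambda_j,1\}$ for $j\le r$, and with $1$ for $j>r$. The matrix $O$ in
\eqref{eq:normal} will serve as the next basis. Its quality is measured by
$$
D(O)=\frac12\sum_{j>r}\big(1-(O^\T\Gamma O)_{2j-1,2j}\big),
$$
the expected number of particles of $U_O^*\rho U_O$ outside the first $r$ modes.

\begin{lem}\label{lem:round}
Let $\Gamma\in\cG_r$ and $E=G-\Gamma$. Then
\begin{align}
D(O)&\le\|E\|_\F^2+2\|E\|_{(r)},\label{eq:leak}\\
\|\rho_{\tilde\Gamma}-\rho_\Gamma\|_1&\le6\|E\|_\F+24\|E\|_{(r)}.\label{eq:dist}
\end{align}
\end{lem}

\begin{proof}
The Hermitian matrix $H=i\Gamma$ has its spectrum in $[-1,1]$, symmetric about
$0$. Choose projections $P\le P_+$ of ranks $m-r$ and $m$, commuting with $H$, such
that $HP=P$ and $H\le0$ on the kernel of $P_+$. Let $\hat P$ be the projection
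onto the span of the vectors $O(e_{2j-1}-ie_{2j})$, $j>r$, where $(e_a)$ is the
standard basis. These are eigenvectors of $iG$ for its $m-r$ largest eigenvalues.
Hence $\Tr((\hat P-P)iG)\ge0$, and
$$
2D(O)=\Tr(\hat P(1-H))=\Tr((P-\hat P)H)\le\Tr((\hat P-P)iE).
$$
Take a projection $P'\le P_+$ of rank $m-r$ whose range contains that of
$P_+\hat P$. Since $1-P_+\le1-H$,
$$
\|\hat P-P'\|_\F^2=2\Tr(\hat P(1-P_+))\le4D(O).
$$
Also $P'-P=(P_+-P)-(P_+-P')$ is a difference of two projections of rank $r$. So
$2D(O)\le2\sqrt{D(O)}\,\|E\|_\F+2\|E\|_{(r)}$, which implies \eqref{eq:leak}.

We turn to \eqref{eq:dist}. Let $\|\cdot\|_*$ be either $\|\cdot\|_\F$ or
$\|\cdot\|_{(r)}$. By Mirsky's theorem \cite{Mirsky}, the distance between two
matrices in such a norm is at least the distance between the diagonal matrices of
their ordered singular values. Hence $\|G-\tilde\Gamma\|_*\le\|G-\Gamma\|_*$, and
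$\Delta=\tilde\Gamma-\Gamma$ satisfies $\|\Delta\|_*\le2\|E\|_*$.

Let $V\subset\R^{2m}$ be a $\Gamma$-invariant subspace of dimension $2(m-r)$ on
which $\Gamma^2=-1$. Let $\tilde V$ be such a subspace for $\tilde\Gamma$. Then
$$
V_0=\{x\in\tilde V\mid x\in V,\ \tilde\Gamma x\in V\}
$$
is $\tilde\Gamma$-invariant, of even dimension, and of codimension at most $6r$ in
$\R^{2m}$. Decompose $V=V_0\oplus V_1$ orthogonally, and write $J=\Gamma|_V$ in
blocks $J_{00},J_{01},J_{10},J_{11}$. Let $J''$ be obtained from a normal form of
$J_{11}$ by replacing all singular values with $1$. Put
$J'=\tilde\Gamma|_{V_0}\oplus J''$, a pure covariance matrix on $V$.

On $V_0$ we have $J'-J=\Delta$. In particular
$\|J_{01}\|_*=\|J_{10}\|_*\le\|\Delta\|_*$. Since
$J_{11}^\T J_{11}=1-J_{01}^\T J_{01}$, the nonzero singular values of $J''-J_{11}$
are $1-\sqrt{1-\sigma^2}\le\sigma$, where $\sigma$ runs over those of $J_{01}$.
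Altogether $\|J'-J\|_*\le3\|\Delta\|_*$.

Put $\Gamma'=J'\oplus\Gamma|_{V^\perp}$. The states $\rho_\Gamma$ and
$\rho_{\Gamma'}$ are the products of $\rho_J$ and $\rho_{J'}$ with one and the same
state on $V^\perp$. So \eqref{eq:trace} gives
$\|\rho_\Gamma-\rho_{\Gamma'}\|_1\le3\|\Delta\|_\F$. The matrix
$\Gamma'-\tilde\Gamma$ vanishes on $V_0$, so its rank is at most $6r$. By
\eqref{eq:trace} again,
$$
\|\rho_{\Gamma'}-\rho_{\tilde\Gamma}\|_1\le3\|\Gamma'-\tilde\Gamma\|_{(r)}
\le12\|\Delta\|_{(r)} .
$$
Adding the two bounds proves \eqref{eq:dist}.
\end{proof}

\subsection{The estimator}

\begin{thm}\label{thm:upper}
Let $m\ge2$, $0\le r\le m$, $0<\eps\le1$ and $0<\delta\le1/3$. There is an
estimator that takes the outcomes of
$$
N\le C\big(m^2(r+1)+mr^3\log m\big)\big(\eps^{-2}+\log^2m\big)\log(1/\delta)
$$
independent Haar frames and returns $\tilde\Gamma\in\cG_r$ with the following
property. For every $\rho\in\cG_r$, we have $\|\rho_{\tilde\Gamma}-\rho\|_1\le\eps$
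with probability at least $1-\delta$. The estimator uses $O(Nm^5)$ real arithmetic
operations and $O(\log(m/\eps))$ normal forms \eqref{eq:normal}.
\end{thm}

\begin{proof}
Put $W=m^2(r+1)+mr^3\log m$ and $D_i=2^{-i}m$. Let $p$ be the first index with
$D_p\le\eps$. With constants $K,K'\ge2$ to be chosen, define for $0\le i\le p$
\begin{gather*}
\ell_i=\lceil K(r+1+D_i)\rceil,\qquad\eta_i=\min\{1,D_i\},\\
\delta_i=\frac\delta{2(p-i+1)^2},\qquad
N_i=\big\lceil K'W\eta_i^{-2}\log(1/\delta_i)\big\rceil .
\end{gather*}
Measure $N=\sum_iN_i$ copies, and divide the outcomes into batches of sizes $N_i$.
Start with $O_0=1$. At step $i$, replace each outcome $J$ of the $i$th batch with
$O_i^\T JO_i$, and compute the block estimate $G$ with parameter $\ell_i$. Put
$G_i=O_iGO_i^\T$, and let $O_{i+1}$ be the orthogonal matrix in a normal form of
$G_i$. The output is the rounding of $G_p$.

We have $D(O_0)\le m=D_0$. Condition on the first $i$ batches, and suppose that
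$D(O_i)\le D_i$. We drop the index $i$ from $D_i$, $\ell_i$ and $\eta_i$. The
rotated outcomes are outcomes for $U_{O_i}^*\rho U_{O_i}$. In this state
$\av\cM\le D\le\ell$, because $I_0$ contains the first $r$ modes. So Proposition
\ref{prop:step} applies. It gives
$$
\|R\|_\F\le\frac C{\sqrt K}\min\{D,\sqrt D\},\qquad
\|R\|_{(r)}\le\sqrt r\,\|R\|_\F\le\frac C{\sqrt K}D .
$$
For the random part we use
\begin{gather*}
\ell\le2K(r+1)(1+D),\qquad\log(m/\delta_i)\le C\log m\,\log(1/\delta_i),\\
(1+D)\eta^2\le2\min\{D^2,D\},\qquad(1+D)\eta\le2D .
\end{gather*}
With probability at least $1-\delta_i$ we obtain
$$
\|Z\|_\F\le C\sqrt{K/K'}\,\min\{D,\sqrt D\},\qquad
\|Z\|_{(r)}\le r\|Z\|\le C\sqrt{K/K'}\,D .
$$
The first bound uses the term $m^2(r+1)$ of $W$, and the second uses the term
$mr^3\log m$.

Choose first $K$ and then $K'$ so large that these estimates imply
$$
\|G_i-\Gamma\|_\F\le\tfrac1{30}\min\{D,\sqrt D\},\qquad
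\|G_i-\Gamma\|_{(r)}\le\tfrac1{30}D .
$$
Then \eqref{eq:leak} gives $D(O_{i+1})\le D_{i+1}$. By \eqref{eq:dist}, the state
obtained by rounding $G_i$ is within $D_i$ of $\rho$. Since
$\sum_i\delta_i\le\delta$ and $D_p\le\eps$, the estimator has the stated accuracy.

It remains to count. As $D_p>\eps/2$, the batches with $D_i\le1$ have total size at
most
$$
CW\eps^{-2}\sum_{j\ge0}4^{-j}\log\frac{2(j+1)^2}\delta
\le CW\eps^{-2}\log(1/\delta).
$$
There are at most $C\log m$ other batches, each of size at most
$CW\log(p+2)\log(1/\delta)$. Moreover
$\log m\,\log(p+2)\le C(\log^2m+\eps^{-2})$. Finally, each outcome requires at most
$m^2$ Schur complements \eqref{eq:schur}, at a cost of $O(m^3)$ each.
\end{proof}

\begin{example}
For $r=0$ and $\delta=1/3$ we get $N=O(m^2/\eps^2+m^2\log^2m)$. All the frames are
independent, and the bases $O_i$ are used only in the classical computation. This
proves Conjecture 10.3 of \cite{Rubin}.
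\end{example}

\begin{example}\label{ex:full}
For $r=m$ no logarithm is needed. Following the approach of \cite{BMEL}, estimate
$\Gamma$ linearly, by the mean $G$ of $(2m-1)J$. The expectation of
$\|G-\Gamma\|_\F^2$ is at most $8m^3/N$. By \eqref{eq:dist}, the error after
rounding is at most $30\sqrt m\,\|G-\Gamma\|_\F$. By Markov's inequality,
$N=O(m^4/\eps^2)$ suffices for \eqref{eq:goal}.
\end{example}

\section{Lower bounds}\label{sec:lower}

We now allow an arbitrary positive operator valued measure (POVM) on each copy.
The POVMs may differ from copy to copy and may be chosen at random, but they do not
depend on outcomes. Since the Fock space has finite dimension, a POVM can be
written as $M(x)\mu(dx)$, where $\mu$ is a probability measure, $M(x)\ge0$ is
bounded, and $\int M\,d\mu=1$.

\begin{thm}\label{thm:lower}
Let $m\ge8$, $0\le r\le m$ and $0<\eps\le1/24$. Every nonadaptive scheme that
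achieves \eqref{eq:goal} for all $\rho\in\cG_r$ uses
$$
N\ge c\,\frac{m^2(r+1)+mr^3}{\eps^2}
$$
copies.
\end{thm}

We prepare two lemmas and prove the theorem in Subsection \ref{sec:families}.

\subsection{Fisher information in a random basis}

For a state $\rho$ and a tangent vector $\dot\rho$ at $\rho$, put
$$
I(\rho,\dot\rho)=\sup_{(M,\mu)}\int_{\rO(2m)}\int
\frac{\big(\Tr(M(x)U_O\dot\rho U_O^*)\big)^2}{\Tr(M(x)U_O\rho U_O^*)}\,\mu(dx)\,dO ,
$$
with the convention $0/0=0$. The supremum stands outside the Haar integral, since a
nonadaptive measurement cannot depend on $O$. The next lemma says that $b$
maximally mixed modes reduce the information about any few other modes by a factor
of order $b$.

\begin{lem}\label{lem:fisher}
Divide the modes into three groups, the first of size $4$ and the third of size
$b\ge3$. Let $\rho_1$ and $\rho_2$ be Gaussian states of the first and the second
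group. Let $Y$ be an even, Hermitian and traceless operator of the first group.
Then
$$
I(2^{-b}\rho_1\rho_2,\ 2^{-b}Y\rho_2)\le C\|Y\|^2/b .
$$
\end{lem}

\begin{proof}
By invariance we may replace $O$ with $Og$, where $g$ is an independent Haar
element of the group $\rO(2b+8)$ acting on the first and third groups. Fix $O$ and
$x$. The operator $\rho_2$ is even, so it commutes with the algebra of these $b+4$
modes. On that algebra
$$
X\longmapsto2^{-b}\Tr\big(U_O^*M(x)U_O\,X\rho_2\big)
$$
is therefore a positive functional. Write it as $a(x)\sigma(X)$ with $\sigma$ a
state. Taking $X=1$ shows that $\int a\,d\mu=16$. Put
$\sigma_g(X)=\sigma(U_gXU_g^*)$. It suffices to prove that, for every state
$\sigma$,
\begin{equation}\label{eq:two}
\int\sigma_g(Y)^4\,dg\le C\|Y\|^4/b^2,\qquad\int\sigma_g(\rho_1)^{-2}\,dg\le C .
\end{equation}
Indeed, the Cauchy--Schwarz inequality then gives
$\int\sigma_g(Y)^2/\sigma_g(\rho_1)\,dg\le C\|Y\|^2/b$.

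Conjugation by $U_g$ sends the Majorana operators of the first group to
$\gamma(x_1),\dots,\gamma(x_8)$, where $(x_1,\dots,x_8)$ is a uniform orthonormal
system in $\R^{2b+8}$. Given any of the other vectors, $x_j$ is uniform on the unit
sphere of a space of dimension $d\ge2b+1\ge7$. A coordinate $\xi$ of such a vector
satisfies
\begin{equation}\label{eq:sphere}
\E[\xi^4]\le\frac3{d^2},\qquad
\E[(1-\xi^2)^{-2}]=\frac{(d-2)(d-4)}{(d-3)(d-5)}\le2 .
\end{equation}

The operator $Y$ is a combination of at most $127$ nonconstant Hermitian Majorana
monomials, with coefficients bounded by $\|Y\|$. The value of $\sigma_g$ on such a
monomial is a real linear function of one of the vectors $x_j$, and it is bounded
by $1$ on the sphere. By \eqref{eq:sphere} its fourth moment is at most
$3/(2b+1)^2$. This proves the first bound in \eqref{eq:two}.

The state $\rho_1$ is a mixture of pure Gaussian states. By convexity and
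invariance, for the second bound we may assume that $\rho_1$ is the vacuum. Put
$$
u_0=1,\qquad
u_j=\sigma\Big(\prod_{l=1}^j\frac{1-i\gamma(x_{2l-1})\gamma(x_{2l})}2\Big),
$$
so that $u_4=\sigma_g(\rho_1)$. Fix $x_1,\dots,x_{2j-1}$ with $u_{j-1}>0$. Then
$u_j/u_{j-1}=(1+v\cdot x_{2j})/2$ for a vector $v$ orthogonal to the fixed ones.
Since this ratio always lies in $[0,1]$, we have $|v|\le1$. So the ratio is at
least $(1-\xi^2)/4$ for a coordinate $\xi$ of $x_{2j}$. By \eqref{eq:sphere}, the
conditional expectation of $(u_j/u_{j-1})^{-2}$ is at most $32$. Hence
$\E[u_4^{-2}]\le32^4$.
\end{proof}

\subsection{Orbits of the orthogonal group}

Let $4\le n\le m$. An element $h\in\rO(n)$ acts on the first $n$ modes by the
Gaussian unitary $V_h$ that fixes the vacuum and sends $c_v^*$ to
$\sum_uh_{uv}c_u^*$. For $u<v$, the matrix $X_{uv}=e_ue_v^\T-e_ve_u^\T$ in the Lie
algebra of $\rO(n)$ acts as
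$$
\hat X_{uv}=c_u^*c_v-c_v^*c_u .
$$
This operator has norm $1$, and it annihilates every vector in which the modes $u$
and $v$ are empty. For a state $\rho$ and a real $n\times n$ matrix $S$, put
$\rho_h=V_h\rho V_h^*$ and $S_h=hSh^\T$.

The following is a form of the van Trees inequality \cite{GL} on a compact group.

\begin{lem}\label{lem:trees}
Let $\rho\in\cG_r$. Let $S\ne0$ be antisymmetric, or symmetric and traceless, with
$\|S\|\le1$. Assume that for all $h,h'\in\rO(n)$,
\begin{equation}\label{eq:sep}
\|\rho_h-\rho_{h'}\|_1\le2\eps\quad\Longrightarrow\quad
\|S_h-S_{h'}\|_\F^2\le\tfrac12\|S\|_\F^2 .
\end{equation}
Then every nonadaptive scheme that achieves \eqref{eq:goal} on $\cG_r$ satisfies
$$
N\sum_{u<v}I(\rho,[\hat X_{uv},\rho])\ge\frac{n^2\|S\|_\F^2}{288}.
$$
\end{lem}

\begin{proof}
Run the scheme on $U_O\rho_hU_O^*$, with $O$ and $h$ independent and Haar
distributed. By averaging, we may fix the internal randomness of the scheme while
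keeping the overall success probability at least $2/3$. The outcomes
$x=(x_1,\dots,x_N)$ then have the density
$$
p(O,h,x)=\prod_{l=1}^N\Tr\big(M_l(x_l)U_O\rho_hU_O^*\big).
$$
All integrals below are over $O$, $h$ and $x$.

Choose $\hat h$, measurably in $(O,x)$, to minimize
$\|\hat\rho-U_O\rho_{\hat h}U_O^*\|_1$, and put $\hat S=S_{\hat h}$. Write
$(\cdot,\cdot)$ for the Frobenius inner product. When the scheme succeeds,
\eqref{eq:sep} gives $(\hat S,S_h)\ge\frac34\|S\|_\F^2$. In every case
$(\hat S,S_h)\ge-\|S\|_\F^2$. Hence
\begin{equation}\label{eq:corr}
\int(\hat S,S_h)\,p\ge\tfrac16\|S\|_\F^2 .
\end{equation}

Let $\partial_{uv}$ denote differentiation along $h\exp(tX_{uv})$ at $t=0$. We have
$\partial_{uv}S_h=h[X_{uv},S]h^\T$ and
$$
\sum_{u<v}[X_{uv},[X_{uv},S]]=-2(n-1)S-2S^\T+2(\Tr S)1=-\nu S ,
$$
where $\nu=2n$ or $\nu=2n-4$. In both cases $\nu\ge n$. Integration by parts in $h$
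and the Cauchy--Schwarz inequality give
\begin{align*}
\nu\int(\hat S,S_h)\,p&=\sum_{u<v}\int(\hat S,\partial_{uv}S_h)\,\partial_{uv}p\\
&\le\Big(\int\sum_{u<v}(\hat S,\partial_{uv}S_h)^2\,p\Big)^{1/2}
\Big(\sum_{u<v}\int\frac{(\partial_{uv}p)^2}p\Big)^{1/2}.
\end{align*}
Here $\partial_{uv}p=0$ wherever $p=0$, because $p$ is nonnegative and smooth in
$h$. For the first factor we have
$$
\sum_{u<v}(\hat S,\partial_{uv}S_h)^2\le2\big\|[h^\T\hat Sh,S^\T]\big\|_\F^2
\le8\|S\|_\F^2 .
$$
For the second, Fisher information is additive over independent outcomes, and
$U_OV_h$ is distributed as $U_O$ up to a phase. So
$\int(\partial_{uv}p)^2/p\le N\,I(\rho,[\hat X_{uv},\rho])$. Comparison with
\eqref{eq:corr} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:families}

Put
$$
n=2\lfloor m/4\rfloor,\qquad b=\min\{\lfloor r/2\rfloor,\lfloor m/4\rfloor\}.
$$
Then $n\ge\max\{4,m/4\}$, $b\le n/2$, $n+b\le m$ and $b+1\ge(r+1)/8$. Assume first
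that $b\ge3$. We use two states. In both, the last $b$ modes are maximally mixed,
and the modes $n+1,\dots,m-b$ are empty. It remains to describe the first $n$
modes, and the distances $\|\rho_h-\rho_{h'}\|_1$ may be computed on these modes
alone.

\subsubsection{Weak pairing}

Let $z=24\eps/\sqrt n$, so that $nz^2\le1$. On the first $n$ modes take the pure
state
$$
\psi=(1+z^2)^{-n/4}\prod_{j=1}^{n/2}(1+z\,c_{2j-1}^*c_{2j}^*)|0\rangle .
$$
The resulting state $\rho$ has $b\le r$ mixed modes. Let
$S=\omega\oplus\dots\oplus\omega$, with $\|S\|_\F^2=n$. The two-particle component
of $\rho_h|0\rangle$ is
$(1+z^2)^{-n/2}z\sum_{u<v}(S_h)_{uv}c_u^*c_v^*|0\rangle$. Hence
$$
\|\rho_h-\rho_{h'}\|_1\ge\frac z3\|S_h-S_{h'}\|_\F ,
$$
and \eqref{eq:sep} holds.

Given $u<v$, choose two of the pairs $\{2j-1,2j\}$ whose union contains $u$ and
$v$. Let $\rho_1$ be the factor of $\rho$ on these four modes. It is within $Cz$ of
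the vacuum, so $Y=[\hat X_{uv},\rho_1]$ has norm at most $Cz$. Lemma
\ref{lem:fisher} gives $I(\rho,[\hat X_{uv},\rho])\le Cz^2/b$. Lemma
\ref{lem:trees} now yields
\begin{equation}\label{eq:low1}
N\ge c\,\frac{nb}{z^2}\ge c\,\frac{m^2(r+1)}{\eps^2}.
\end{equation}

\subsubsection{Weak mixing}

Let $\tau=24\eps/b$, so that $b\tau\le1$. Put each of the first $b$ modes in the
state $(|0\rangle\langle0|+\tau|1\rangle\langle1|)/(1+\tau)$, and leave the modes
$b+1,\dots,n$ empty. The resulting state $\rho$ has $2b\le r$ mixed modes.

Let $P$ be the projection onto the first $b$ coordinates of $\R^n$, and let
$S=P-(b/n)1$. Then $\|S\|\le1$ and $\|S\|_\F^2\ge b/2$. The one-particle block of
$\rho_h$ is $(1+\tau)^{-b}\tau P_h$. Since $\|P_h-P_{h'}\|\le1$,
$$
\|\rho_h-\rho_{h'}\|_1\ge\frac\tau3\|P_h-P_{h'}\|_1
\ge\frac\tau3\|S_h-S_{h'}\|_\F^2 ,
$$
and \eqref{eq:sep} holds.

The commutator $[\hat X_{uv},\rho]$ vanishes unless $u\le b<v$, which leaves at
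most $bn$ pairs. For such a pair, let $\rho_1$ be the factor of $\rho$ on $u$, $v$
and two more of the first $n$ modes. It is within $C\tau$ of the vacuum. As before,
Lemma \ref{lem:fisher} gives $I(\rho,[\hat X_{uv},\rho])\le C\tau^2/b$. Lemma
\ref{lem:trees} yields
\begin{equation}\label{eq:low2}
N\ge c\,\frac{nb}{\tau^2}\ge c\,\frac{mr^3}{\eps^2}.
\end{equation}
The bounds \eqref{eq:low1} and \eqref{eq:low2} prove the theorem for $b\ge3$.

\subsubsection{Bounded rank}

If $b\le2$, then $r\le23$, and it suffices to prove $N\ge cm^2/\eps^2$. Use the
weak pairing state $\psi$ with all the other modes empty. For $M\ge0$ and any
vector $\dot\psi$,
$$
\big(2\,\mathrm{Re}\,\langle\psi|M|\dot\psi\rangle\big)^2
\le4\langle\psi|M|\psi\rangle\langle\dot\psi|M|\dot\psi\rangle .
$$
Hence $I(\rho,[\hat X_{uv},\rho])\le4\|\hat X_{uv}\psi\|^2\le8z^2$. Lemma
\ref{lem:trees} gives $N\ge cn/z^2\ge cm^2/\eps^2$. \qed

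\section{Conclusion}\label{sec:concl}

Among nonadaptive single-copy measurements, Haar frames are optimal up to
logarithms on every class $\cG_r$, and their outcomes can be processed in
polynomial time. In an unknown basis, $r$ mixed modes raise the variance with
which an entry of the covariance matrix can be estimated to the order of $r+1$.
Theorem \ref{thm:formula} attains this variance, and Lemma \ref{lem:fisher} shows
that no nonadaptive measurement avoids it. The two terms of \eqref{eq:rate} then
have the following origins.
\begin{itemize}
\item The pairing between the pure modes has about $m^2$ parameters and must be
learned in Frobenius norm. This costs $m^2(r+1)/\eps^2$ copies.
\item Weakly occupied modes form a matrix of rank about $r$, which must be learned
in trace norm. This costs $mr^3/\eps^2$ copies.
\end{itemize}
The upper and lower bounds agree up to a constant when $r=m$, and also when
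$r^2\log m\le m$ and $\eps\le1/\log m$. We have not decided whether the logarithms
in Theorem \ref{thm:upper} can be removed in the other cases. Theorem
\ref{thm:lower} does not restrict adaptive schemes, which we have not treated.

\end{document}
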